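# A short proof of clustering for the linearly perturbed Yamabe equation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Pistoia and Vaira proved that, in dimension $N\ge7$, the linearly perturbed Yamabe equation has solutions with any prescribed number of peaks collapsing at a non-degenerate, non-vanishing minimum of the norm of the Weyl tensor. We give a short, complete proof. It needs no correction of the bubbles and no asymptotic formula for their interaction: a convexity inequality shows that bubbles repel, and comparison with one test configuration finishes the argument. The proof also covers degenerate strict minima and dimension six.

## 1. Introduction

Let $(M,g)$ be a smooth, closed, connected Riemannian manifold of dimension $N$. Assume that the conformal Laplacian
$$L_g=-\Delta_g+c_NR_g,\qquad c_N=\tfrac{N-2}{4(N-1)},\qquad \Delta_g=\operatorname{div}_g\nabla,$$
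has positive first eigenvalue. For small $\varepsilon>0$ we consider
$$L_gu+\varepsilon u=u^p,\qquad u>0,\qquad p=\tfrac{N+2}{N-2}.\tag{1}$$
Write $\mathcal W=|\mathrm{Weyl}_g|_g^2$ and $m=\frac{N-2}2$. The standard bubbles
$$U(y)=\frac{(N(N-2))^{m/2}}{(1+|y|^2)^{m}},\qquad U_\mu(y)=\mu^{-m}U(y/\mu)$$
solve $-\Delta U=U^p$ in $\mathbb R^N$. We also regard them as functions of $|y|$.

### Known results

Esposito, Pistoia and Vétois [EPV] constructed solutions of linearly perturbed Yamabe equations that blow up at one point or at several distinct points. Robert and Vétois [RV1] obtained peaks collapsing at a single point, for specially designed potentials.

The best result we know for (1) itself is due to Pistoia and Vaira [PV, Theorem 1.1]:

> If $N\ge7$ and $\xi_0$ is a non-degenerate minimum point of $\mathcal W$ with $\mathcal W(\xi_0)\ne0$, then for every $k$ and all small $\varepsilon$, equation (1) has a solution with $k$ positive peaks converging to $\xi_0$.

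The hypothesis $\mathcal W(\xi_0)\neq0$ is stated in the abstract and in Section 3.1 of [PV]. It implies that $M$ is not locally conformally flat.

The proof in [PV] is the only one we know. It adds to each bubble a corrector from [EP], which solves an auxiliary linear equation. It then expands the reduced energy beyond its leading order $\varepsilon^2$, computes the interaction of the bubbles asymptotically, and maximizes the resulting limit function. Later cluster constructions for related equations [TV, CPV] also rest on such refined expansions.

### The result

For $N\ge7$ define the bubble scale and the cluster scale by
$$\lambda=\varepsilon^{1/2},\qquad \rho=\varepsilon^{\frac{N-6}{2N}}.$$
For $N=6$ let $\lambda$ be the small root of $\lambda^2\log(1/\lambda)=\varepsilon$, and let $\rho=(\log(1/\lambda))^{-1/6}$. In both cases $\lambda$, $\rho$ and $\lambda/\rho$ tend to $0$, and
$$\eta:=\varepsilon\lambda^2\rho^2=(\lambda/\rho)^{N-2}.\tag{2}$$

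**Theorem.** *Let $N\ge6$ and $k\ge1$. Let $\xi_0$ be a strict local minimum point of $\mathcal W$ with $\mathcal W(\xi_0)>0$. For all sufficiently small $\varepsilon>0$ there are a smooth solution $u_\varepsilon$ of (1), points $\xi_1,\dots,\xi_k$ and scales $\mu_i=t_i\lambda$ with the following properties as $\varepsilon\to0$. The constants $t_0,c,C>0$ do not depend on $\varepsilon$.*

1. *$u_\varepsilon-\sum_{i=1}^kU_{\mu_i}(d_g(\cdot,\xi_i))\to0$ in $H^1(M)$.*
2. *$\xi_i\to\xi_0$, $|t_i-t_0|\le C\rho$, and $d_g(\xi_i,\xi_j)\ge c\rho$ for $1\le i<j\le k$. If the minimum is non-degenerate, then also $d_g(\xi_i,\xi_0)\le C\rho$.*
3. *$u_\varepsilon$ has a strict local maximum of height $(U(0)+o(1))\mu_i^{-m}$ at distance $o(\mu_i)$ from each $\xi_i$. For $k\ge2$, the point $\xi_0$ is a non-isolated blow-up point.*

### What is new

The theorem contains that of [PV], with the same scales. To our knowledge, the cases of degenerate minima and of dimension six are new. The main contribution is the simpler proof, which differs from [PV] in three ways.

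* **The interaction is bounded, not computed.** For $a_i\ge0$ with sum $z$, convexity of $t\mapsto t^p$ gives
$$z^{p+1}-\sum_ia_i^{p+1}=\sum_ia_i(z^p-a_i^p)\ \ge\ p\sum_ia_i^p(z-a_i)=p\sum_{i\ne j}a_i^pa_j.\tag{3}$$
Since $\frac p{p+1}>\frac12$, this shows that interaction lowers the energy. It replaces the region-by-region expansions in [PV, Section 4].
* **There is no limit problem for the cluster.** We maximize the energy over all sufficiently separated configurations near $\xi_0$, and compare with $k$ equally spaced points on a geodesic. We do not identify the limiting shape of the rescaled cluster, which is not part of the theorem of [PV].
* **There is no corrector.** Each bubble is written in its own conformal normal coordinates. One pointwise formula then gives both its error and its energy.

These ideas have precedents. An inequality of type (3) is used by Bahri and Coron [BC]. Optimizing over separated configurations is familiar from Neumann spike problems [DY, GWW]. Conformal metrics depending on the centre are used in [EPV, RV1], and the one-bubble computation goes back to Aubin [A] and Lee–Parker [LP]. The finite-dimensional reduction is of a standard kind (compare [RV2]), and we prove it in full.

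### Tools

Besides the Sobolev and Rellich theorems and the maximum principle, we use three classical facts.

**(F1) Conformal normal coordinates** ([LP, Theorem 5.1]; see [EPV, Section 2] for the normalization and smooth dependence on $\xi$). There is a smooth positive function $(\xi,x)\mapsto\Lambda_\xi(x)$ with $\Lambda_\xi(\xi)=1$ and $\nabla\Lambda_\xi(\xi)=0$, such that $g_\xi=\Lambda_\xi^{p-1}g$ satisfies
$$\det g_\xi=1+O(|y|^6),\qquad R_{g_\xi}=O(|y|^2),\qquad \Delta_{g_\xi}R_{g_\xi}(\xi)=-\tfrac16\mathcal W(\xi),$$
uniformly in $\xi$. Here $y$ denotes $g_\xi$-normal coordinates at $\xi$.

**(F2) Non-degeneracy of $U$** [BE]. The solutions in $D^{1,2}(\mathbb R^N)$ of $-\Delta\psi=pU^{p-1}\psi$ form the space $\mathcal K$ with basis
$$\Psi_0=-mU-y\cdot\nabla U,\qquad \Psi_l=-\partial_lU\quad(1\le l\le N).$$

**(F3) Elliptic regularity** [T, BK]. Nonnegative, nonzero $H^1$ solutions of the equation in (1) are smooth and positive. Moreover, let $q<\infty$ and let $v\in H^1$ solve $-\Delta_hv=Vv$ on a ball, with $h$ close to the Euclidean metric. If $\|V\|_{N/2}$ is below a threshold depending only on $N$ and $q$, then the $L^q$ norm of $v$ on the half ball is at most a constant times its $L^{p+1}$ norm on the ball.

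### Notation

On $H=H^1(M)$ we use the scalar product
$$\langle u,v\rangle=\int_M\big(\nabla u\cdot\nabla v+(c_NR_g+\varepsilon)uv\big)\,dv_g.$$
Its norm $\|\cdot\|$ is equivalent to the usual one, uniformly for $0<\varepsilon<1$. Let
$$J(u)=\tfrac12\|u\|^2-\tfrac1{p+1}\int_Mu_+^{p+1}\,dv_g.$$
A critical point of $J$ is nonnegative, as one sees by testing with its negative part. By (F3), every nonzero critical point solves (1).

Put $s=\frac{2N}{N+2}$, so that $L^s$ embeds in the dual of $H$. Note that $1<p\le2$. Constants and $o(\cdot)$ terms may depend on $M,g,\xi_0,k$, but are uniform in the parameters of the bubbles.

## 2. One bubble

Fix $r_0>0$ smaller than the injectivity radii of all the metrics $g_\xi$. Fix a smooth radial cutoff $0\le\chi\le1$, supported in $|y|<r_0$ and equal to $1$ for $|y|\le r_0/2$.

Choose a smooth orthonormal frame $e_1,\dots,e_N$ near $\xi_0$. It identifies $T_\xi M$ with $\mathbb R^N$ and determines $g_\xi$-normal coordinates $y=Y_\xi(x)$, smooth in $(\xi,x)$. Let $\Omega$ be a closed ball around $\xi_0$, so small that

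* the frame is defined near $\Omega$;
* $\mathcal W>\mathcal W(\xi_0)$ on $\Omega\setminus\{\xi_0\}$;
* $|Y_\xi(x)|<r_0/4$ for all $\xi,x\in\Omega$.

For $\xi$ near $\Omega$ and small $\mu>0$, define the bubble and its error by
$$w=w_{\mu,\xi}=\Lambda_\xi\cdot(\chi U_\mu)\circ Y_\xi,\qquad E=(L_g+\varepsilon)w-w^p.$$
Write $d=d_g(\cdot,\xi)$, which is comparable to $r=|Y_\xi|$ in the chart.

**Lemma 1.** *There are constants $J_0,A,B>0$, depending only on $N$, such that for $\mu=t\lambda$,*
$$|E|\le C\lambda^md^{2-N},\qquad \|E\|_s^2=o(\eta),$$
$$J(w)=J_0+\varepsilon\lambda^2\big(Bt^2-A\,\mathcal W(\xi)t^4\big)+o(\eta),$$
*uniformly for $\xi\in\Omega$ and $t$ in compact subsets of $(0,\infty)$.*

*Proof.* Conformal covariance gives $L_g(\Lambda_\xi f)=\Lambda_\xi^pL_{g_\xi}f$ and $dv_{g_\xi}=\Lambda_\xi^{p+1}dv_g$. For radial $f$, (F1) gives
$$\Delta_{g_\xi}f=\Delta f+\big(\partial_r\log\sqrt{\det g_\xi}\big)f'=\Delta f+O(r^5)f'.$$
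Also $r|U_\mu'|\le CU_\mu$, and $\varepsilon\Lambda_\xi^{1-p}=\varepsilon+O(\varepsilon r^2)=\varepsilon+O(\varepsilon^2+r^4)$. Hence
$$E=\Lambda_\xi^p\big[c_NR_{g_\xi}+\varepsilon+O(\varepsilon^2+r^4)\big]U_\mu\qquad(r\le r_0),\tag{4}$$
and $E=0$ elsewhere. On the cutoff annulus, (4) holds simply because $E=O(\mu^m)=O(r^4U_\mu)$ there. In particular $|E|\le C(\varepsilon+r^2)U_\mu$, which gives the pointwise bound.

By (F1) and Taylor's formula, the mean of $R_{g_\xi}$ over $|y|=r$ is $-\frac{\mathcal W(\xi)}{12N}r^2+O(r^4)$, since the cubic term is odd. Insert (4) in the identity $J(w)=\frac1N\int w^{p+1}+\frac12\int Ew$. The cutoff and the volume element contribute factors $1+O(r^6)$, and $r^6U_\mu^{p+1}\le Cr^4U_\mu^2$. Therefore
$$J(w)=\frac1N\int_{r\le r_0}U_\mu^{p+1}dy+\frac12\int_{r\le r_0}\Big[\varepsilon-\frac{c_N\mathcal W(\xi)}{12N}r^2+O(\varepsilon^2+r^4)\Big]U_\mu^2\,dy.\tag{5}$$

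Now let $N\ge7$; the case $N=6$ is in Section 6. Fix $\theta$ with $\frac{N-6}N<\theta<\min\{1,\frac{N-6}2\}$. Then $\varepsilon^{2+\theta}=o(\eta)$, $|y|^\theta U\in L^s(\mathbb R^N)$ and $|y|^{1+\theta}U\in L^2(\mathbb R^N)$. By scaling,
$$\|E\|_s^2\le C\|(\varepsilon+r^\theta)U_\mu\|_s^2\le C(\varepsilon\mu^2+\mu^{2+\theta})^2=o(\eta).$$
Since $r^4\le Cr^{2+2\theta}$ in the chart, the $O(\cdot)$ term in (5) contributes $O(\varepsilon^2\mu^2+\mu^{4+2\theta})=o(\eta)$. Extending the other integrals to $\mathbb R^N$ costs $O(\mu^{N-2})=o(\eta)$. The expansion follows, with
$$J_0=\frac1N\int U^{p+1},\qquad B=\frac12\int U^2,\qquad A=\frac{c_N}{24N}\int|y|^2U^2.\qquad\square$$

We also need two elementary properties of the derivatives of $w$ in its parameters. Let $D_0=\mu\partial_\mu$, and for $1\le l\le N$ let $D_l=\mu e_l$ act on the variable $\xi$. First,
$$|v|+(\mu+d)|\nabla v|\le C\mu^m(\mu+d)^{2-N}\qquad\text{for }v=w,\ D_lw,\ D_{l'}D_lw.\tag{6}$$
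To see this, consider finite sums of terms $\mu^{-m}h(\mu,\xi,x)V(Y_\xi(x)/\mu)$. Here $h$ is smooth up to $\mu=0$ and supported in the chart, and $|\partial^\gamma V|\le C_\gamma(1+|y|)^{2-N-|\gamma|}$ for all $\gamma$. Such sums satisfy (6), $w$ is one of them, and each $D_l$ preserves this class.

Second, as $\mu\to0$,
$$\mu^mw(\exp_\xi\mu y)\to U(y),\qquad \mu^m(D_lw)(\exp_\xi\mu y)\to\Psi_l(y)\qquad\text{in }C^1_{\rm loc}(\mathbb R^N),\tag{7}$$
uniformly in $\xi$, where $\exp$ is the exponential map of $g$. This follows from the chain rule. Indeed, $Y_\xi(\exp_\xi\mu y)/\mu\to y$ smoothly. Also, differentiating $Y_\xi(\xi)=0$ shows that at $x=\xi$ the $\xi$-derivative of $Y_\xi(x)$ along $e_l$ is minus the $l$-th coordinate vector.

## 3. Bubbles repel

Define $t_0>0$ by $B=2A\mathcal W(\xi_0)t_0^2$. For a configuration
$$a=(t_i,\xi_i)_{i=1}^k\in\big([t_0/2,2t_0]\times\Omega\big)^k$$
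put $\mu_i=t_i\lambda$, $w_i=w_{\mu_i,\xi_i}$ and $d_i=d_g(\cdot,\xi_i)$. Let $E_i$ be the error of $w_i$, and set
$$z=z_a=\sum_iw_i,\qquad \delta=\min_{i\ne j}d_g(\xi_i,\xi_j),\qquad I=(\lambda/\delta)^{N-2}.$$
If $k=1$, set $I=0$. We work on the compact set
$$P_\varepsilon=\{a:\ I\le\varepsilon\lambda^2\}.$$
For $k\geq 2$, we have $\delta/\lambda\to\infty$ uniformly on $P_\varepsilon$.

**Lemma 2.** *Uniformly on $P_\varepsilon$,*
$$cI-o(\eta)\le\sum_iJ(w_i)-J(z)\le CI+o(\eta),\qquad \|\nabla J(z)\|^2=o(I+\eta).$$

*Proof.* For $k=1$ this follows from Lemma 1, so let $k\ge2$. Each point of $M$ is at distance less than $\delta/2$ from at most one centre. By (6), at most one $w_i$ exceeds $\tau:=C\lambda^{-m}I$ at that point. Thus $w_*=\max_iw_i$ satisfies $z-w_*\le k\min\{\tau,w_*\}$. The mean value theorem and $p\le2$ give
$$z^{p+1}-\sum_iw_i^{p+1}\le C\tau w_*^p,\qquad 0\le z^p-\sum_iw_i^p\le Cw_*^{p-1}\min\{\tau,w_*\}\le C(\tau w_*)^{p/2}.\tag{8}$$

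*The energy.* Set
$$F=\int\Big(z^{p+1}-\sum_iw_i^{p+1}\Big),\qquad S=\sum_{i\ne j}\int w_i^pw_j.$$
We claim that
$$cI\le pS\le F\le CI.$$
The middle inequality is (3). The last follows from (8) and $\int w_i^p\le C\lambda^m$. For the first, take a pair with $d_g(\xi_i,\xi_j)=\delta$ and integrate over $\{d_i\le\lambda\}$. There both cutoffs equal $1$, so $w_i\ge c\lambda^{-m}$ and $w_j\ge c\lambda^m\delta^{2-N}$.

Since $\langle w_i,w_j\rangle=\int(w_i^p+E_i)w_j$, we have the exact identity
$$\sum_iJ(w_i)-J(z)=\Big(\frac F{p+1}-\frac S2\Big)-\frac12\sum_{i\ne j}\int E_iw_j.$$
Because $\frac p{p+1}-\frac12=\frac1N$, the bracket lies between $S/N$ and $F$. It is therefore comparable to $I$.

For the last sum, use Lemma 1, (6) and $\max\{d_i,d_j\}\ge\delta/2$. Polar coordinates about the nearer of the two centres give
$$\int|E_i|w_j\le C\lambda^{N-2}\int_0^\infty r\max\{r,\delta\}^{2-N}dr\le C\lambda^{N-2}\delta^{4-N}.$$
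This is at most $C\rho^2I$ if $\delta\le\rho$, and at most $C\rho^2\eta$ if $\delta\ge\rho$. The energy estimate follows.

*The gradient.* By the Sobolev inequality,
$$\|\nabla J(z)\|\le C\sum_i\|E_i\|_s+C\Big\|z^p-\sum_iw_i^p\Big\|_s.$$
Lemma 1 handles the first term. For the second, use (8), the bound $\tau w_i\le CI(\lambda+d_i)^{2-N}$, and $\frac{ps}2=\frac N{N-2}$:
$$\Big\|z^p-\sum_iw_i^p\Big\|_s^2\le CI^p\sum_i\Big(\int(\lambda+d_i)^{-N}\Big)^{2/s}\le CI^p|\log\lambda|^{2/s}.$$
This is $o(I)$, because $I\le\lambda^2$ and $p>1$. $\square$

## 4. Reduction to finite dimensions

**Lemma 3.** *For small $\varepsilon$ there is a continuous map $a\mapsto\phi_a$ from $P_\varepsilon$ to $H$, of class $C^1$ in the interior, such that $\Phi(a):=J(z_a+\phi_a)$ satisfies*
$$\|\phi_a\|^2+|\Phi(a)-J(z_a)|\le C\|\nabla J(z_a)\|^2.$$
*If $a$ is an interior critical point of $\Phi$, then $z_a+\phi_a$ is a critical point of $J$.*

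*Proof.* The functional $J$ is $C^2$, with
$$\langle J''(u)\phi,\psi\rangle=\langle\phi,\psi\rangle-p\int u_+^{p-1}\phi\psi.$$
Since $0<p-1\le1$, the Hölder and Sobolev inequalities give
$$\|J''(u)-J''(v)\|\le C\|u-v\|^{p-1}.\tag{9}$$

For $\alpha=(i,l)$, let $D_\alpha$ be $D_l$ acting on the parameters of the $i$-th bubble, and put $Z_\alpha=D_\alpha z$. By (6), the functions $z$, $Z_\alpha$ and $D_\beta Z_\alpha$ are bounded in $H$. Let $T$ be the span of the $Z_\alpha$, and let $\Pi=\Pi_a$ be the orthogonal projection onto $T^\perp$.

*Step 1: rescaling.* Consider any sequence $\varepsilon\to0$ and any $a\in P_\varepsilon$. For $\phi\in H$ write
$$\phi^{(i)}(y)=\mu_i^m\phi(\exp_{\xi_i}\mu_iy).$$
Under this rescaling the metric tends to the Euclidean one, and the zero-order coefficient of $L_g+\varepsilon$ tends to $0$. The rescalings at $\xi_i$ of $w_i$ and $Z_{(i,l)}$ converge as in (7). For $j\ne i$, those of $w_j$ and $Z_{(j,l)}$ tend to $0$ in $C^1_{\rm loc}$, by (6) and $\delta/\lambda\to\infty$.

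Suppose $\phi$ is bounded in $H$ along the sequence. After passing to a subsequence, $\phi^{(i)}$ converges to some $\psi_i\in D^{1,2}(\mathbb R^N)$, weakly in $H^1_{\rm loc}$ and strongly in $L^2_{\rm loc}$. By (6), the $H^1$ and $L^{p+1}$ norms of $w_i$ and $Z_{(i,l)}$ on $\{d_i>K\mu_i\}$ are $O(K^{-m})$. Letting $\varepsilon\to0$ and then $K\to\infty$ gives
$$\langle\phi,Z_{(i,l)}\rangle\to\int\nabla\psi_i\cdot\nabla\Psi_l,\qquad \int w_i^{p-1}\phi^2\to\int U^{p-1}\psi_i^2.\tag{10}$$
Take $\phi=Z_\beta$ here. The Gram matrix of the $Z_\alpha$ then tends to a block diagonal matrix, each block being the Gram matrix of the $\Psi_l$. As the sequence was arbitrary, for small $\varepsilon$ we have
$$\Big\|\sum_\alpha b_\alpha Z_\alpha\Big\|\ge c|b|\qquad\text{for all }a\in P_\varepsilon,\ b\in\mathbb R^{k(N+1)}.\tag{11}$$

*Step 2: the operator $\mathcal A=\Pi J''(z)|_{T^\perp}$ has a uniformly bounded inverse.* It is self-adjoint, so it suffices to bound it from below. Suppose instead that, along a sequence as in Step 1, there are $\phi\in T^\perp$ with $\|\phi\|=1$ and $\mathcal A\phi\to0$. Then
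$$J''(z)\phi=\sum_\alpha b_\alpha Z_\alpha+o(1)\quad\text{in }H.$$
The $b_\alpha$ are bounded by (11), and we may assume that they converge. Testing with $\mu_i^{-m}f(\exp_{\xi_i}^{-1}(\cdot)/\mu_i)$, where $f\in C_c^\infty(\mathbb R^N)$, gives
$$\int\big(\nabla\psi_i\cdot\nabla f-pU^{p-1}\psi_if\big)=\int\nabla\zeta_i\cdot\nabla f$$
for some $\zeta_i\in\mathcal K$. By density this holds for all $f\in D^{1,2}$.

For $f=\zeta_i$ the left side vanishes, so $\zeta_i=0$. Hence $\psi_i\in\mathcal K$ by (F2). But $\psi_i\perp\mathcal K$ by (10), so $\psi_i=0$. Using $z^{p-1}\le\sum_iw_i^{p-1}$ and (10) again, we reach the contradiction
$$1=\langle\mathcal A\phi,\phi\rangle+p\int z^{p-1}\phi^2\longrightarrow0.$$

*Step 3: solving $\Pi\nabla J(z+\phi)=0$.* Consider the map
$$\phi\mapsto\phi-\mathcal A^{-1}\Pi\nabla J(z+\phi)$$
on $T^\perp$. Its derivative is $\mathcal A^{-1}\Pi\big(J''(z)-J''(z+\phi)\big)$. By (9), this has norm at most $\frac12$ on a ball of fixed radius around $0$. The map moves $0$ by at most $C\|\nabla J(z)\|$, which tends to $0$ by Lemma 2. It therefore has a unique fixed point $\phi_a$ in that ball, and $\|\phi_a\|\le C\|\nabla J(z)\|$. Taylor's formula gives the bound on $\Phi(a)-J(z)$.

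For fixed $\varepsilon$, both $z_a$ and $\Pi_a$ are smooth in $a$ near $P_\varepsilon$. Apply the implicit function theorem on $H$ to
$$\Pi_a\nabla J(z_a+\Pi_a\phi)+(1-\Pi_a)\phi=0.$$
The $\phi$-derivative at $\phi_a$ is invertible, by the bound $\frac12$ above. Together with uniqueness, this gives the stated regularity of $a\mapsto\phi_a$.

*Step 4: critical points.* Let $a$ be an interior critical point of $\Phi$. By Step 3,
$$v:=\nabla J(z_a+\phi_a)=\sum_\alpha b_\alpha Z_\alpha$$
for some numbers $b_\alpha$. Put $X=\sum_\alpha b_\alpha D_\alpha$, so that $Xz=v$ at $a$. Differentiating $\langle Z_\alpha,\phi\rangle\equiv0$ gives $\langle Z_\alpha,X\phi\rangle=-\langle XZ_\alpha,\phi\rangle$. Hence, by (11),
$$0=X\Phi=\langle v,Xz+X\phi\rangle=\|v\|^2-\sum_\alpha b_\alpha\langle XZ_\alpha,\phi_a\rangle\ge\big(c-C\|\phi_a\|\big)|b|^2.$$
For small $\varepsilon$ this forces $b=0$. $\square$

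## 5. Proof of the theorem

By the choice of $t_0$, we have $Bt^2-A\mathcal W(\xi)t^4=A\mathcal W(\xi_0)t_0^4-Q(t,\xi)$, where
$$Q(t,\xi)=A\mathcal W(\xi_0)(t^2-t_0^2)^2+At^4\big(\mathcal W(\xi)-\mathcal W(\xi_0)\big).$$
On $[t_0/2,2t_0]\times\Omega$ both terms are nonnegative, and $Q$ vanishes only at $(t_0,\xi_0)$.

Put $\kappa=k\big(J_0+\varepsilon\lambda^2A\mathcal W(\xi_0)t_0^4\big)$. Lemmas 1–3 give, for small $\varepsilon$ and all $a\in P_\varepsilon$,
$$\varepsilon\lambda^2\sum_iQ(t_i,\xi_i)+cI-\eta\ \le\ \kappa-\Phi(a)\ \le\ \varepsilon\lambda^2\sum_iQ(t_i,\xi_i)+CI+\eta.\tag{12}$$

**Existence.** Let $a^*$ be the configuration $t_i=t_0$, $\xi_i=\exp_{\xi_0}(i\rho e_1)$ for $i=1,\dots,k$. By (2) it has $I\le\eta\le\varepsilon\lambda^2$, so $a^*\in P_\varepsilon$. It also has $Q(t_i,\xi_i)\le C\rho^2$, because $\nabla\mathcal W(\xi_0)=0$. The upper bound in (12) gives $\kappa-\Phi(a^*)\le C\eta$.

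Now let $a$ maximize $\Phi$ on the compact set $P_\varepsilon$. Then $\kappa-\Phi(a)\le C\eta$ as well, and the lower bound in (12) gives
$$\sum_iQ(t_i,\xi_i)\le C\rho^2,\qquad I\le C\eta=o(\varepsilon\lambda^2).\tag{13}$$
Thus $(t_i,\xi_i)\to(t_0,\xi_0)$, and the constraint $I\le\varepsilon\lambda^2$ holds strictly. So $a$ is an interior point of $P_\varepsilon$ for small $\varepsilon$. By Lemma 3, $u_\varepsilon=z_a+\phi_a$ is a critical point of $J$. It is nonzero, because $\|\phi_a\|\to0$ while $\|z_a\|_{p+1}\ge c$. Hence it is a smooth solution of (1).

**Assertion 1.** The function $w_i-U_{\mu_i}(d_i)$ satisfies (6) almost everywhere. By (7), its rescaling tends to $0$ in $C^1_{\rm loc}$. It therefore tends to $0$ in $H$, and so does $\phi_a$.

**Assertion 2.** By (2), the bound $I\le C\eta$ means $\delta\ge c\rho$. The first bound in (13) gives $|t_i-t_0|\le C\rho$ and $\mathcal W(\xi_i)-\mathcal W(\xi_0)\le C\rho^2$. At a non-degenerate minimum, the latter implies $d_g(\xi_i,\xi_0)\le C\rho$.

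**Assertion 3.** The rescaled function $v=u_\varepsilon^{(i)}$ tends to $U$ in $L^{p+1}_{\rm loc}$. It solves $-\Delta_hv=Vv$, where the rescaled metric $h$ tends smoothly to the Euclidean one and $V=v^{p-1}+O(\mu_i^2)$ converges in $L^{N/2}_{\rm loc}$. So $\|V\|_{N/2}$ is uniformly small on small balls, and (F3) bounds $v$ in $L^q_{\rm loc}$ for every finite $q$. The $W^{2,q}$ and Schauder estimates then give $v\to U$ in $C^2_{\rm loc}$. Since $0$ is a non-degenerate maximum of $U$, the stated local maxima exist.

Finally, at an isolated blow-up point there would be points $x_\varepsilon\to\xi_0$ such that $d_g(\cdot,x_\varepsilon)^mu_\varepsilon$ stays bounded near $\xi_0$. If $k\ge2$, then for any $x_\varepsilon$ one of $\xi_1,\xi_2$ lies at distance at least $c\rho/2$ from it. At that centre the product is at least $c(\rho/\lambda)^m$, which tends to infinity. $\square$

The proof for $N\ge7$, and hence of the theorem of [PV], is complete.

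## 6. Dimension six

Only the last paragraph of the proof of Lemma 1 used $N\ge7$. We now replace it for $N=6$. Put $\ell=\log(1/\lambda)$, so that
$$\varepsilon=\lambda^2\ell,\qquad \eta=\lambda^4\ell^{2/3},\qquad s=\tfrac32,\qquad U_\mu=24\mu^2(\mu^2+r^2)^{-2}.$$
On $\{r\le r_0\}$ we have $\|U_\mu\|_s=O(\lambda^2\ell^{2/3})$ and $\|r^2U_\mu\|_s=O(\lambda^2)$. So (4) gives $\|E\|_s^2=O(\lambda^4)=o(\eta)$.

Integrating over the same ball,
$$\int U_\mu^3=\int_{\mathbb R^6}U^3+O(\lambda^6),\qquad \int U_\mu^2=\mu^2\int_{\mathbb R^6}U^2+O(\lambda^4),$$
$$\int r^2U_\mu^2=24^2|\mathbb S^5|\,\mu^4\ell+O(\lambda^4),\qquad \int r^4U_\mu^2=O(\lambda^4).$$
Since $\mu^4\ell=\varepsilon\lambda^2t^4$, formula (5) gives the expansion of Lemma 1 with $A=\frac45|\mathbb S^5|$ and remainder $O(\lambda^4)=o(\eta)$. Sections 3–5 apply unchanged. $\square$
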